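\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\BBB}{\mathbb{B}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Kar}{\mathsf{Kar}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\lax}{/\!/}
\newcommand{\tr}[1]{\langle #1\rangle}

\title{Rigidity and characterization of $2$-admissible $2$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clementino and Lucatelli Nunes proposed $2$-admissible $2$-functors as the lax idempotent version of the admissible reflections of Galois theory, and proved that classical admissibility is sufficient for $2$-admissibility. We replace this sufficient condition by three independent conditions on the image of a comma square under the left adjoint. Together they are sufficient and, in the presence of binary products, necessary. We also prove that the notion is rigid: the induced $2$-monad is always pseudo-idempotent. In particular, a free cocompletion of categories can be $2$-admissible only if it adds nothing but absolute colimits. A full reflective sub-$2$-category of $\Cat$ turns out to be $2$-admissible if and only if it is simple, and if and only if the reflector preserves the relevant comma categories up to Morita equivalence. We show that Morita equivalence cannot be improved to equivalence, and that this description fails over other bases. Groupoids and the Karoubi envelope give $2$-admissible $2$-functors that are not classically admissible.
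\end{abstract}

\tableofcontents

\section*{Introduction}

The basic hypothesis of Janelidze's Galois theory \cite{Jan,BJ} is admissibility. For a reflection $F\dashv G:\AAA\to\BBB$ with unit $\eta$, it asks that pulling back along each $\eta_y$ embed $\AAA/Fy$ fully into $\BBB/y$. By the work of Cassidy, H\'ebert and Kelly \cite{CHK}, this holds exactly when $F$ preserves the pullbacks of the morphisms $Ga$ along the units. The weaker property of simplicity was carried to dimension two by Clementino and L\'opez Franco \cite{CL16,CL20}. They replaced reflections by lax idempotent $2$-monads and pullbacks by comma objects, and showed that free cocompletions are simple.

Clementino and Lucatelli Nunes \cite{CN} did the same for admissibility. The comma objects $K_a=Ga\downarrow\eta_y$, for $a:w\to Fy$, define a right $2$-adjoint $\AAA\lax Fy\to\BBB/y$ on the lax comma $2$-category. They call $G$ \emph{$2$-admissible} when $G$ and all these $2$-functors are $2$-premonadic and induce lax idempotent $2$-monads. They restate this as simplicity plus a regularity condition in $\AAA\lax Fy$ \cite[Corollary~6.10]{CN}. Their main theorem \cite[Theorem~6.13]{CN} says that classical admissibility implies $2$-admissibility, and all of their examples are classically admissible. Lax comma categories have been studied further since then (see \cite{CNP,CN26}), but, as far as we know, the class of $2$-admissible $2$-functors has not.

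In this paper we determine that class. Our first result, Theorem~\ref{rigidity}, is that the $2$-monad $T=GF$ of a $2$-admissible $2$-functor is pseudo-idempotent. Thus the definition, although designed for lax idempotent $2$-monads, excludes all those that are not idempotent up to equivalence.

Our second result is the two-dimensional form of the criterion of \cite{CHK}. Transposing the comma square of $K_a$ gives a square in $\AAA$ with a projection $e_a:FK_a\to w$, and hence a comparison $\kappa_a:TK_a\to Ga\downarrow\id_{Ty}$. Let $G$ be $2$-premonadic and lax idempotent. Theorem~\ref{main} says that $G$ is $2$-admissible if every $\kappa_a$ is fully faithful, every $e_a$ is a coidentifier, and every transposed square is a right Kan extension. The converse holds as soon as $\AAA$ has binary products.

One would expect a simpler answer, namely that $F$ preserves the comma objects $K_a$. This is sufficient, but we show that it is not necessary. For full reflective $2$-functors between finitely complete $2$-categories we obtain
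\[
\text{admissible}\ \Longrightarrow\ F\text{ preserves the }K_a\ \Longrightarrow\ 2\text{-admissible}\ \Longrightarrow\ \text{simple},
\]
and none of these implications can be reversed. Over $\Cat$, however, the expected answer is right up to splitting of idempotents. For full reflective sub-$2$-categories of $\Cat$, both $2$-admissibility and simplicity are equivalent to every $\kappa_a$ being a Morita equivalence (Theorem~\ref{catreflective}).

In Section~\ref{prelim} we fix notation. In Section~\ref{lifted} we describe the lifted $2$-adjunctions of \cite{CN} in terms of a single $2$-cell. This is an elaboration of standard facts on lax idempotent $2$-monads \cite{Kock,KL97}. Section~\ref{secrigid} proves the rigidity theorem. Section~\ref{secmain} proves the characterization and deduces \cite[Theorem~6.13]{CN} from it. The idea of obtaining simplicity from a comparison morphism between comma objects is due to \cite{CL16,CL20}; that full faithfulness of $\kappa_a$ is also necessary for $2$-admissibility is new.

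In Section~\ref{seccat} we take $\BBB=\Cat$. There we show that simplicity and pseudo-idempotency force the units to be full and surjective up to retracts, unless all the categories $Gw$ are groupoids. Section~\ref{secex} contains the examples and counterexamples.

\section{Preliminaries}\label{prelim}

All $2$-dimensional notions are meant in the strict, $\Cat$-enriched sense. \emph{Throughout the paper we fix a $2$-adjunction $F\dashv G$, with $G:\AAA\to\BBB$, unit $\eta$, counit $\varepsilon$ and induced $2$-monad $(T,\mu,\eta)$, and we assume that $\BBB$ has comma objects.} Whiskering is written by juxtaposition and vertical composition by a dot.

\subsection{Transposes}
For $g:x\to Gv$ we put
\[
\hat g=\varepsilon_v\,Fg:Fx\to v,\qquad g^\sharp=G\hat g:Tx\to Gv,
\]
and similarly for $2$-cells. The assignment $g\mapsto\hat g$ is an isomorphism of categories $\BBB(x,Gv)\cong\AAA(Fx,v)$. We have $g^\sharp\eta_x=g$, $((Gh)g)^\sharp=(Gh)g^\sharp$, $(gf)^\sharp=g^\sharp\,Tf$ and $(\eta_yf)^\sharp=Tf$.

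\subsection{Lax idempotency}\label{laxid}
The $2$-adjunction is \emph{lax idempotent} if $\mu\dashv\eta T$ with identity counit. We use the following facts; see \cite{Kock,KL97} and \cite[Section~3]{CN}.

A $2$-adjunction is lax idempotent if and only if $G\varepsilon_w\dashv\eta_{Gw}$ with identity counit for every $w$. The units of these adjunctions automatically form a modification, because a $2$-cell $s\Rightarrow\eta_{Gw}j$ is determined by its whiskering with $G\varepsilon_w$. In this case every $2$-cell between strict morphisms of algebras is a $2$-cell of algebras.

The $2$-functor $G$ is \emph{$2$-premonadic} if its comparison with the $2$-category of strict algebras and strict morphisms is an isomorphism on hom-categories. Following \cite{CN}, $G$ is \emph{pre-Kock-Z\"oberlein} if it is $2$-premonadic and $F\dashv G$ is lax idempotent. Such a $G$ is faithful and locally fully faithful, and it reflects isomorphisms. It is \emph{full reflective} if it is an isomorphism on hom-categories; equivalently, if it is $2$-premonadic and $\mu$ is invertible.

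A lax idempotent $T$ is \emph{pseudo-idempotent} if every $\mu_x$ is an equivalence. Then $T\eta_x\cong\eta_{Tx}$, since both are sections of $\mu_x$.

\subsection{Comma objects and coidentifiers}
A morphism into a comma object $f\downarrow g$ is written $\tr{u,j,\varphi}$, where $\varphi:fu\Rightarrow gj$. A $2$-cell $\tr{u,j,\varphi}\Rightarrow\tr{u',j',\varphi'}$ is a pair $(\alpha:u\Rightarrow u',\ \beta:j\Rightarrow j')$ with $\varphi'\cdot f\alpha=g\beta\cdot\varphi$. A morphism $s$ of $\BBB$ is \emph{fully faithful} if every functor $\BBB(x,s)$ is.

A morphism $e:z\to w$ of $\AAA$ is the \emph{coidentifier} of a $2$-cell $\tau$ between morphisms into $z$ if, for every $v$, precomposition with $e$ is an isomorphism from $\AAA(w,v)$ onto the full subcategory of $\AAA(z,v)$ on those $g$ for which $g\tau$ is an identity. We call $e$ \emph{a coidentifier} if this holds for some $\tau$. As in \cite{Kel,CN}, $e$ is a \emph{regular epimorphism} if every morphism that coequalizes all pairs coequalized by $e$ factors uniquely through $e$.

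\begin{lem}\label{rali}
Let $e:z\to w$ have a section $l$, and let $\nu:le\Rightarrow\id_z$ satisfy $e\nu=\id$ and $\nu l=\id$. Then $e$ is the coidentifier of $\nu$. Moreover, for each $s:z\to v$, the $2$-cell $s\nu$ exhibits $sl$ as the right Kan extension of $s$ along $e$.
\end{lem}
\begin{proof}
For $\theta:he\Rightarrow s$, the interchange law gives $\theta=s\nu\cdot\theta le$. Conversely, $\theta=s\nu\cdot\gamma e$ implies $\gamma=\theta l$. This is the second claim. Taking $s=h'e$, we see that precomposition with $e$ is fully faithful. It is injective on objects because $e$ has a section. Finally, if $s\nu$ is an identity then $s=(sl)e$.
\end{proof}

\section{The lifted $2$-adjunctions}\label{lifted}

The objects of the \emph{lax comma $2$-category} $\AAA\lax z$ are the pairs $(w,a)$ with $a:w\to z$. A morphism $(h,\gamma):(w,a)\to(v,b)$ consists of $h:w\to v$ and $\gamma:bh\Rightarrow a$. A $2$-cell $(h,\gamma)\Rightarrow(h',\gamma')$ is a $2$-cell $\zeta:h\Rightarrow h'$ with $\gamma'\cdot b\zeta=\gamma$. Allowing only identity $2$-cells $\gamma$ gives $\AAA/z$.

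For $y\in\BBB$ and $a:w\to Fy$, consider the comma object $K_a=Ga\downarrow\eta_y$ and its transposed square, in which $e_a=\hat p_a$:
\begin{equation}\label{squares}
\vcenter{\xymatrix@=3em{
K_a\ar[r]^{p_a}\ar[d]_{q_a}\ar@{}[dr]|{\overset{\chi_a}{\Longleftarrow}} & Gw\ar[d]^{Ga}\\
y\ar[r]_{\eta_y} & Ty}}
\qquad\qquad
\vcenter{\xymatrix@=3em{
FK_a\ar[r]^{e_a}\ar[d]_{Fq_a}\ar@{}[dr]|{\overset{\hat\chi_a}{\Longleftarrow}} & w\ar[d]^{a}\\
Fy\ar[r]_{\id} & Fy}}
\end{equation}
The $2$-functor $U_y:\AAA\lax Fy\to\BBB/y$, denoted $\eta_y^{\Leftarrow}\circ\check G$ in \cite{CN}, is given by
\[
(w,a)\mapsto(K_a,q_a),\qquad (h,\gamma)\mapsto\tr{(Gh)p_a,\ q_a,\ \chi_a\cdot(G\gamma)p_a},\qquad \zeta\mapsto((G\zeta)p_a,\id).
\]
Its left $2$-adjoint is $(x,f)\mapsto(Fx,Ff)$, with unit $\tr{\eta_x,f,\id}$ and counit $(e_a,\hat\chi_a)$ \cite[Section~6]{CN}. We call this the \emph{lifted $2$-adjunction at $y$}, and write $R$ for the induced $2$-monad on $\BBB/y$.

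\begin{defi}[{\cite[Definition~6.4]{CN}}]
The $2$-functor $G$ is \emph{simple} if $F\dashv G$ and all the lifted $2$-adjunctions are lax idempotent. It is \emph{$2$-admissible} if $G$ and all the $U_y$ are pre-Kock-Z\"oberlein. When $\BBB$ has pullbacks, $G$ is \emph{admissible} (with respect to the basic fibration) if $G$ and all the $2$-functors $\AAA/Fy\to\BBB/y$ given by pullback along $\eta_y$ are full reflective.
\end{defi}

We put $P_a=Ga\downarrow\id_{Ty}$ and define the comparison
\[
\kappa_a=\tr{p_a^\sharp,\ Tq_a,\ \chi_a^\sharp}:TK_a\longrightarrow P_a .
\]
The paper revolves around three conditions on a morphism $a:w\to Fy$.
\begin{enumerate}[(A1)]
\item The morphism $\kappa_a$ is fully faithful.
\item The morphism $e_a$ is a coidentifier in $\AAA$.
\item The $2$-cell $\hat\chi_a$ exhibits $a$ as the right Kan extension of $Fq_a$ along $e_a$.
\end{enumerate}
After transposition, (A3) is a codensity property of $\eta_y$: for every $b:w\to Fy$, the map $\gamma\mapsto\chi_a\cdot(G\gamma)p_a$ is a bijection from the $2$-cells $b\Rightarrow a$ to the $2$-cells $(Gb)p_a\Rightarrow\eta_yq_a$.

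\subsection{Simplicity}
We drop the index $a$ when no confusion can arise. The domain of $R(K,q)$ is $K'=K_{Fq}=Tq\downarrow\eta_y$, whose structure we denote by $p',q',\chi'$. The unit of $R$ at $U_y(w,a)$ and the $R$-algebra structure of $U_y(w,a)$ are
\[
n=\tr{\eta_K,q,\id}:K\to K',\qquad r=\tr{p^\sharp p',\ q',\ \chi'\cdot\chi^\sharp p'}:K'\to K .
\]

\begin{lem}[Simplicity]\label{lambda}
The lifted $2$-adjunction at $y$ is lax idempotent if and only if, for every $a:w\to Fy$, there is a $2$-cell $\lambda=\lambda_a:p'\Rightarrow\eta_Kr$ such that
\begin{equation}\label{lambdaeq}
p^\sharp\lambda=\id,\qquad (Tq)\lambda=\chi',\qquad \lambda n=\id .
\end{equation}
Such a $2$-cell exists whenever $a$ satisfies \textup{(A1)}.
\end{lem}
\begin{proof}
By \ref{laxid}, lax idempotency means that $r\dashv n$ in $\BBB/y$ with identity counit. We have $nr=\tr{\eta_Kr,q',\id}$. Hence a $2$-cell $\Lambda:\id\Rightarrow nr$ over $y$ is a pair $(\lambda,\id)$ with $(Tq)\lambda=\chi'$. The triangle identities $r\Lambda=\id$ and $\Lambda n=\id$ are the other two equations.

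The pair $(\id,\chi')$ is a $2$-cell $\kappa p'\Rightarrow\kappa\eta_Kr$. Under (A1) it equals $\kappa\lambda$ for a unique $\lambda$, which gives the first two equations. Since $\kappa\lambda n=(\id,\chi'n)=\id$, the third holds too.
\end{proof}

\emph{For the rest of this section, the lifted $2$-adjunction at $y$ is assumed to be lax idempotent.} We keep the notation $\Lambda=(\lambda,\id)$. For a $2$-cell $(\tau,\beta):x\Rightarrow x'$ between morphisms into $K'$, the interchange law reads
\begin{equation}\label{interchange}
\lambda x'\cdot\tau=\eta_K(p^\sharp\tau,\beta)\cdot\lambda x .
\end{equation}

\begin{lem}\label{halfff}
For $k:z\to TK$ and $m:z\to K$, whiskering with $\kappa$ is a bijection from the $2$-cells $k\Rightarrow\eta_Km$ to the $2$-cells $\kappa k\Rightarrow\kappa\eta_Km$. If $m=\tr{u,j,\varphi}$, its inverse is
\begin{equation}\label{inverse}
(\alpha,\beta)\longmapsto\eta_K(\alpha,\id)\cdot\lambda\tr{k,j,\beta}.
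\end{equation}
\end{lem}
\begin{proof}
A $2$-cell $\kappa k\Rightarrow\kappa\eta_Km$ consists of $\alpha:p^\sharp k\Rightarrow u$ and $\beta:(Tq)k\Rightarrow\eta_yj$ with $\varphi\cdot(Ga)\alpha=\beta\cdot\chi^\sharp k$. This equation says that $(\alpha,\id)$ is a $2$-cell $r\tr{k,j,\beta}\Rightarrow m$, so \eqref{inverse} is well defined. By \eqref{lambdaeq}, whiskering \eqref{inverse} with $\kappa$ returns $(\alpha,\beta)$.

Conversely, let $\tau:k\Rightarrow\eta_Km$ and $(\alpha,\beta)=\kappa\tau$. Then $(\tau,\id)$ is a $2$-cell $\tr{k,j,\beta}\Rightarrow nm$. Since $\lambda n=\id$, equation \eqref{interchange} says that $\tau$ is given by \eqref{inverse}.
\end{proof}

\subsection{Premonadicity}

\begin{lem}\label{algmor}
Let $(w,a)$ and $(v,b)$ be objects of $\AAA\lax Fy$. A morphism $f=\tr{g,q_a,\theta}:K_a\to K_b$ over $y$ is a strict morphism of $R$-algebras if and only if $g^\sharp\lambda_a$ is an identity.
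\end{lem}
\begin{proof}
The two composites to be compared are
\[
fr_a=\tr{gr_a,\ q',\ \theta r_a},\qquad r_b\,Rf=\tr{g^\sharp p',\ q',\ \chi'\cdot\theta^\sharp p'}.
\]
If they agree, then $g^\sharp\lambda_a=g^\sharp p'\Lambda=gr_a\Lambda=\id$. Conversely, if $g^\sharp\lambda_a$ is an identity, then $g^\sharp p'=gr_a$. The interchange law for $\theta^\sharp$ and $\lambda_a$ gives $\theta r_a\cdot(Gb)g^\sharp\lambda_a=(Tq_a)\lambda_a\cdot\theta^\sharp p'$, that is, $\theta r_a=\chi'\cdot\theta^\sharp p'$.
\end{proof}

\begin{prop}[Premonadicity]\label{premonadic}
Assume that, for every $a:w\to Fy$, the morphism $e_a$ is the coidentifier of $\hat\lambda_a$ and \textup{(A3)} holds. Then $U_y$ is $2$-premonadic. The converse holds if $\AAA$ has binary products.
\end{prop}
\begin{proof}
By Lemma~\ref{algmor}, \ref{laxid} and transposition, the category of strict morphisms $U_y(w,a)\to U_y(v,b)$ has the following description. Its objects are the pairs $(g:FK\to v,\ \theta:bg\Rightarrow Fq)$ with $g\hat\lambda=\id$. Its morphisms $(g,\theta)\to(g',\theta')$ are the $2$-cells $\xi:g\Rightarrow g'$ with $\theta'\cdot b\xi=\theta$. The comparison functor is
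\begin{equation}\label{comparison}
(h,\gamma)\longmapsto(he,\ \hat\chi\cdot\gamma e),\qquad\zeta\longmapsto\zeta e .
\end{equation}

Assume the two conditions. Given $(g,\theta)$, there is a unique $h$ with $g=he$, and then a unique $\gamma:bh\Rightarrow a$ with $\theta=\hat\chi\cdot\gamma e$. Given $\xi$, there is a unique $\zeta$ with $\xi=\zeta e$. Both $\gamma'\cdot b\zeta$ and $\gamma$ correspond to $\theta$ under (A3), so they are equal. Hence \eqref{comparison} is an isomorphism.

Conversely, assume that \eqref{comparison} is always an isomorphism. Fix $v\in\AAA$ and take the object $(v\times Fy,\mathrm{pr}_2)$ as codomain. Note that $e\hat\lambda=\id$ by \eqref{lambdaeq}. If $g:FK\to v$ satisfies $g\hat\lambda=\id$, then $((g,ae),\hat\chi)$ is in the image of \eqref{comparison}, so $g$ factors through $e$.

Each $h:w\to v$ gives a morphism $H=((h,a),\id)$, with image $((he,ae),\hat\chi)$. The $2$-cells $H\Rightarrow H'$ are the pairs $(\zeta,\id)$ with $\zeta:h\Rightarrow h'$. Every $\xi:he\Rightarrow h'e$ gives a morphism $(\xi,\id)$ between the images. Therefore precomposition with $e$ is injective on objects and fully faithful, and $e$ is the coidentifier of $\hat\lambda$.

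Finally, let $b:w\to Fy$ and $\theta:be\Rightarrow Fq$. Then $(e,\theta)$ is the image of a unique $(h,\gamma):(w,a)\to(w,b)$. From $he=e$ we get $h=\id$. This proves (A3).
\end{proof}

\begin{lem}\label{anycoid}
If every morphism with codomain $Fy$ satisfies \textup{(A2)}, then $e_a$ is the coidentifier of $\hat\lambda_a$ for every $a:w\to Fy$.
\end{lem}
\begin{proof}
Let $e=e_a$ be the coidentifier of $\tau:k\Rightarrow k':z\to FK$. Since $e\hat\lambda=\id$, it suffices to show that $g\hat\lambda=\id$ implies $g\tau=\id$. Put $c=(Fq)k':z\to Fy$, and consider the morphisms $K_c\to K'$ given by
\[
x=\tr{(Gk)p_c,\ q_c,\ \chi_c\cdot(Tq)(G\tau)p_c},\qquad x'=\tr{(Gk')p_c,\ q_c,\ \chi_c}.
\]
The pair $((G\tau)p_c,\id)$ is a $2$-cell $x\Rightarrow x'$, and $p^\sharp G\tau=G(e\tau)$ is an identity. So \eqref{interchange} gives $\lambda x'\cdot(G\tau)p_c=\lambda x$. Whiskering with $Gg$ shows that $G(g\tau)p_c$ is an identity, and hence so is its transpose $g\tau e_c$. As $e_c$ is a coidentifier, $g\tau$ is an identity.
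\end{proof}

\section{Rigidity}\label{secrigid}

The unit at a free algebra has a left adjoint. The comma construction along it therefore loses all the information that this left adjoint loses, and this has a strong consequence.

\begin{theo}[Rigidity]\label{rigidity}
Assume that $F\dashv G$ is lax idempotent and that $U_{Tx}$ reflects isomorphisms for every $x\in\BBB$. Then $T$ is pseudo-idempotent. In particular, every $2$-admissible $2$-functor induces a pseudo-idempotent $2$-monad.
\end{theo}
\begin{proof}
Put $y=Tx$, and let $\Gamma:\id\Rightarrow\eta_y\mu_x$ be the unit of $\mu_x\dashv\eta_y$. The $2$-cell $\Gamma\,T\eta_x:T\eta_x\Rightarrow\eta_y$ transposes to a $2$-cell
\[
\omega:b\Rightarrow\id_{Fy},\qquad\text{where }Gb=T\eta_x\,\mu_x .
\]
We have $\mu_x\,G\omega=(\mu_x\Gamma\,T\eta_x)^\sharp=\id$. The $2$-functor $U_y$ sends the morphism $(\id,\omega):(Fy,\id)\to(Fy,b)$ to
\[
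K_{\id}\longrightarrow K_b,\qquad\tr{u,j,\varphi}\longmapsto\tr{u,j,\varphi\cdot(G\omega)u}.
\]
Since $\mu_x\dashv\eta_y$ has identity counit, whiskering with $\mu_x$ is a bijection from the $2$-cells $s\Rightarrow\eta_yj$ to the $2$-cells $\mu_xs\Rightarrow j$, for all $s$ and $j$. Under these bijections, the map $\varphi\mapsto\varphi\cdot(G\omega)u$ becomes the identity, because $\mu_x\,G\omega=\id$. So $U_y(\id,\omega)$ is bijective on generalized elements, and is thus invertible.

By hypothesis, $(\id,\omega)$ is invertible, and hence so is $\omega$. Therefore $T\eta_x\,\mu_x\cong\id$. Since $\mu_x\,T\eta_x=\id$, the morphism $\mu_x$ is an equivalence. The last statement follows because $2$-premonadic $2$-functors reflect isomorphisms.
\end{proof}

\begin{coro}\label{posetal}
If all invertible $2$-cells of $\BBB$ are identities, for instance if $\BBB$ is enriched in posets, then every $2$-admissible $G:\AAA\to\BBB$ is full reflective.
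\end{coro}
\begin{proof}
Equivalences in $\BBB$ are isomorphisms. So $\mu$ is invertible, and $G$ is $2$-premonadic.
\end{proof}

\section{Characterization of $2$-admissibility}\label{secmain}

\begin{theo}[$2$-admissibility]\label{main}
Let $G$ be pre-Kock-Z\"oberlein. If \textup{(A1)}, \textup{(A2)} and \textup{(A3)} hold for all $y\in\BBB$ and all $a:w\to Fy$, then $G$ is $2$-admissible. If $\AAA$ has binary products, these conditions are also necessary.
\end{theo}
\begin{proof}
Condition (A1) gives simplicity by Lemma~\ref{lambda}. Then (A2) and (A3) give $2$-premonadicity by Lemma~\ref{anycoid} and Proposition~\ref{premonadic}.

Conversely, assume that $G$ is $2$-admissible and that $\AAA$ has binary products. By Proposition~\ref{premonadic}, (A2) and (A3) hold over every object of $\BBB$. To prove (A1) for $a:w\to Fy$, we use them over $K=K_a$ as well as over $y$.

Let $k,k':z\to FK$ be morphisms of $\AAA$. Let $S$ be the set of pairs
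\[
\alpha:ek\Rightarrow ek',\qquad\beta:(Fq)k\Rightarrow(Fq)k',\qquad\text{with}\quad\hat\chi k'\cdot a\alpha=\beta\cdot\hat\chi k .
\]
We claim that $\Phi:\tau\mapsto(e\tau,(Fq)\tau)$ is a bijection from the $2$-cells $k\Rightarrow k'$ to $S$. For objects $z$ of the form $Fx$, this claim transposes to the full faithfulness of $\BBB(x,\kappa)$, so it implies (A1).

Consider $K_{k'}=Gk'\downarrow\eta_K$, with structure $p_1,q_1,\chi_1$. Each $(\alpha,\beta)\in S$ gives a $2$-cell $(G\alpha,G\beta):\kappa\,Gk\Rightarrow\kappa\,Gk'$, and we put
\[
\Psi(\alpha,\beta)=\kappa\chi_1\cdot(G\alpha,G\beta)p_1\ :\ \kappa(Gk)p_1\Longrightarrow\kappa\eta_Kq_1 .
\]
Then $\Psi\Phi(\tau)=\kappa\big(\chi_1\cdot(G\tau)p_1\big)$. By (A3) for $k'$ and Lemma~\ref{halfff}, $\Psi\Phi$ is a bijection onto the set of all $2$-cells $\kappa(Gk)p_1\Rightarrow\kappa\eta_Kq_1$. It therefore suffices to prove that $\Psi$ is injective.

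Put $c=(Fq)k':z\to Fy$, and define
\[
x'=\tr{(Gk')p_c,\ q_c,\ \chi_c}:K_c\to K',\qquad s=\tr{p_c,\ rx',\ \lambda x'}:K_c\to K_{k'} .
\]
By \eqref{lambdaeq}, $\kappa\chi_1s=\kappa\lambda x'=(\id,\chi_c)$. Hence
\[
\Psi(\alpha,\beta)\,s=\big((G\alpha)p_c,\ \chi_c\cdot(G\beta)p_c\big).
\]
The first component transposes to $\alpha e_c$, which determines $\alpha$ by (A2) for $c$. The second component determines $\beta$ by (A3) for $c$. Thus $\Psi$ is injective.
\end{proof}

\begin{coro}[Preservation of comma objects]\label{preserve}
Let $G$ be pre-Kock-Z\"oberlein. If the right-hand square of \eqref{squares} is a comma square for all $y$ and $a$, then $G$ is $2$-admissible.
\end{coro}
\begin{proof}
Since $G$ preserves comma objects, $\kappa_a$ is invertible. Consider $l=\tr{\id_w,a,\id}:w\to FK_a$ and $\nu=(\id,\hat\chi):le\Rightarrow\id$. They satisfy the hypotheses of Lemma~\ref{rali}, with $(Fq)l=a$ and $(Fq)\nu=\hat\chi$. This gives (A2) and (A3).
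\end{proof}

When $G$ is full reflective, the hypothesis of Corollary~\ref{preserve} says that $F$ preserves the comma objects $K_a$, or equivalently that every $\kappa_a$ is invertible.

\begin{rem}\label{recover}
The main theorem of \cite{CN} is a special case. Assume that $\AAA$ has comma objects and that $G$ is admissible. Let $\pi:a\downarrow\id_{Fy}\to Fy$ be the second projection. The pullback of $G\pi$ along $\eta_y$ is $K_a$. The counit at $\pi$ of the $2$-adjunction between $\AAA/Fy$ and $\BBB/y$ is the comparison $FK_a\to a\downarrow\id_{Fy}$. It is invertible by admissibility, so Corollary~\ref{preserve} applies.
\end{rem}

\section{Admissibility over $\Cat$}\label{seccat}

\emph{Throughout this section, $\BBB=\Cat$ and $G$ is pre-Kock-Z\"oberlein.} The objects $\eta_yj$ of $Ty$ are called \emph{old}. Connected categories are nonempty, whereas indiscrete ones may be empty.

A functor is a \emph{Morita equivalence} if it is fully faithful and every object of its codomain is a retract of an object in its image; see \cite{DM} for a recent account. We use the following elementary fact.
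\begin{enumerate}[(M)]
\item If every object of a category is a retract of an object in a given class, then any functor on it that is bijective on the hom-sets between objects of this class is fully faithful.
\end{enumerate}

\subsection{The shape of the units}
Assume that $T$ is pseudo-idempotent. We call a category $v$ \emph{local} if restriction along $\eta_x$ is an equivalence $\Cat(Tx,v)\to\Cat(x,v)$ for every $x$. The terminal category $\one$ is local, and local categories are closed under comma categories and retracts.

Every $Gw$ is local. Indeed, $g\mapsto g^\sharp$ is a section of the restriction. It is fully faithful because $G$ is locally fully faithful. It is essentially surjective because $(k\eta_x)^\sharp=k^\sharp\,T\eta_x\cong k^\sharp\eta_{Tx}=k$. It follows that $T\one\simeq\one$: the identity of $T\one$ and the constant functor at its old object have the same restriction, so they are isomorphic.

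\begin{theo}[Trichotomy]\label{trichotomy}
Assume that $G$ is simple and $T$ is pseudo-idempotent. Then one of the following holds, and \textup{a)} holds unless all the categories $Gw$ are groupoids.
\begin{enumerate}[a)]
\item For every $y$, the functor $\eta_y$ is full and every object of $Ty$ is a retract of an old one.
\item For every $y$, the category $Ty$ is a groupoid and $t\downarrow\eta_y$ is connected for all $t\in Ty$.
\item All the categories $Gw$ are indiscrete.
\end{enumerate}
In each case, every $\kappa_a$ is a Morita equivalence.
\end{theo}
\begin{proof}
Let $j:\one\to y$ be an object, and take $a=Fj$. Since $T\one\simeq\one$, the category $\eta_yj\downarrow\eta_y$ is included in $K=K_a$ by an equivalence. For each of its objects $(j',\varphi)$, the pair $(\id,\varphi)$ is a morphism $\kappa\eta_K(j,\id)\to\kappa\eta_K(j',\varphi)$. By Lemma~\ref{halfff}, there is a morphism $\eta_K(j,\id)\to\eta_K(j',\varphi)$ in $TK$. Functors into local categories extend to $TK$ up to isomorphism, so we obtain:
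\begin{enumerate}[($*$)]
\item If $c:\eta_yj\downarrow\eta_y\to v$ is a functor and $v$ is local, then there is a morphism $c(j,\id)\to c(j',\varphi)$ for every $(j',\varphi)$.
\end{enumerate}

\emph{Case 1: some local category $v$ has a non-invertible morphism $f:t\to t'$.} If $f$ has no retraction, the arrow category $\two=\{0\to1\}$ is a retract of $t\downarrow v$: send an object to $0$ exactly when it has a morphism to $\id_t$. Dually, if $f$ has no section, $\two$ is a retract of $v\downarrow t'$. So $\two$ is local. Apply ($*$) to the functor into $\two$ that sends an object to $1$ exactly when it receives a morphism from $(j,\id)$. We conclude that every $\varphi:\eta_yj\to\eta_yj'$ comes from $y$. Thus all the units are full.

Now let $y'$ be the pushout in $\Cat$ of $\eta_y$ along itself, with coprojections $i_1,i_2:Ty\to y'$ and codiagonal $\nabla:y'\to Ty$. Since $Ty'$ is local, there is an isomorphism $\xi:\eta_{y'}i_1\Rightarrow\eta_{y'}i_2$ with $\xi\eta_y=\id$. The transformation $\nabla^\sharp\xi:\id_{Ty}\Rightarrow\id_{Ty}$ restricts to the identity along $\eta_y$, so it is the identity.

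Let $t$ be an object of $Ty$ that is not old. As $\eta_{y'}$ is full, $\xi_t=\eta_{y'}f$ for some $f:i_1t\to i_2t$, and $\nabla f=\id_t$. The morphism $f$ is a composite of morphisms from the two copies of $Ty$. Its domain lies only in the first copy, and its codomain only in the second. Hence $f$ factors through an object common to both copies, and such an object is old. Applying $\nabla$, we see that $t$ is a retract of an old object. This proves a).

\emph{Case 2: all local categories are groupoids, and one of them is not indiscrete.} This groupoid has either two components or two distinct morphisms $t\to t'$. So $\one+\one$ is a retract of it or of $t\downarrow t'$, and is local. By ($*$), each $\eta_yj\downarrow\eta_y$ is connected. Consider the functor $Ty\to\one+\one$ that separates the components containing an old object from the others. It agrees with a constant functor on $y$, so it equals that functor. Thus every object of $Ty$ is isomorphic to an old one, and b) follows.

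\emph{Case 3: all local categories are indiscrete.} Then c) holds.

It remains to consider $\kappa_a$. In cases a) and b), every object of every $Tx$ is a retract of an old one. So $\kappa_a$ is fully faithful by Lemma~\ref{halfff} and (M). If $i:t\to\eta_yj$ is a split monomorphism, the object $\tr{u,t,\varphi}$ of $P_a$ is a retract of $\kappa\eta_K\tr{u,j,i\varphi}$.

In case c), $TK$ and $P_a\cong Gw\times Ty$ are indiscrete, and $K\cong Gw\times y$. If $P_a$ is nonempty, then either $K$ is nonempty, or $K=y=\emptyset$ and $TK=Ty$. In both situations $TK$ is nonempty. So $\kappa_a$ is an equivalence.
\end{proof}

\subsection{From simplicity to $2$-admissibility}
We call the morphisms of $K_a$ of the form $(\id,f)$ \emph{vertical}. The next lemma does not use simplicity.

\begin{lem}\label{fibres}
Assume that $\eta_y$ has the property stated in \textup{a)} or in \textup{b)}. Then every $a:w\to Fy$ satisfies \textup{(A3)}. Moreover, $p_a$ is surjective on morphisms and is the coidentifier in $\Cat$ of the family of vertical morphisms.
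\end{lem}
\begin{proof}
We first show that, for each $t\in Ty$, the category $t\downarrow\eta_y$ is connected, and that $t$ is the limit of the canonical diagram $t\downarrow\eta_y\to Ty$. Let $\theta$ be a cone on this diagram.

In case a), choose $i:t\to\eta_yj$ with a retraction $\rho$. For each object $(j',\varphi)$, a preimage of $\varphi\rho$ in $y$ is a morphism $(j,i)\to(j',\varphi)$. This gives connectedness, and also $\theta_{(j',\varphi)}=\varphi\rho\,\theta_{(j,i)}$. So $\theta$ factors through $t$, uniquely because $i$ is monic. In case b), the morphism $\varphi^{-1}\theta_{(j',\varphi)}$ is independent of $(j',\varphi)$ by connectedness, and it is the required factorization.

Now let $\theta:(Gb)p\Rightarrow\eta_yq$. For each $u\in Gw$ there is a unique $\gamma_u:(Gb)u\to(Ga)u$ with $\varphi\gamma_u=\theta_{\tr{u,j,\varphi}}$ for all $(j,\varphi)$. Naturality of $\theta$ at the morphisms $(\alpha,\id)$, together with the limit property, shows that $\gamma$ is natural. Since $G$ is locally fully faithful, (A3) follows.

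The functor $p$ is a split fibration, with cartesian morphisms $(\alpha,\id)$ and connected fibres $(Ga)u\downarrow\eta_y$. In particular, all morphisms and all composable pairs of $Gw$ lift to $K$. Let $g$ be a functor on $K$ that sends vertical morphisms to identities. It is constant on each fibre. Every morphism of $K$ is a vertical one followed by a cartesian one. Moreover, the cartesian lifts of $\alpha$ at the two ends of a vertical morphism form a commutative square with vertical sides. So $g$ takes the same value on all morphisms over $\alpha$, and $g=hp$ for a unique functor $h$. A natural transformation $hp\Rightarrow h'p$ is likewise constant on the fibres, so it descends uniquely.
\end{proof}

\begin{lem}\label{dagger}
Assume that $G$ is simple and that \textup{a)} or \textup{b)} holds. Then $G$ is $2$-admissible provided that the following holds for every $a:w\to Fy$.
\begin{enumerate}[($\dagger$)]
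\item A functor $h:Gw\to Gv$ is the image of a morphism $w\to v$ whenever $hp_a^\sharp$ is the image of a morphism $FK_a\to v$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{fibres} and Proposition~\ref{premonadic}, it suffices to prove that $e$ is the coidentifier of $\hat\lambda$. Precomposition with $e$ transposes to $h_0\mapsto(Gh_0)p$. This functor is injective on objects and fully faithful, by Lemma~\ref{fibres} and \ref{laxid}.

Let $g:K\to Gv$ satisfy $g^\sharp\lambda=\id$. By \eqref{inverse}, the image under $\eta_K$ of a vertical morphism is a component of $\lambda$. Hence $g=hp$ for some functor $h$, and
\[
g^\sharp p'=gr=hpr=hp^\sharp p'.
\]
The functor $p'=p_{Fq}$ is surjective on morphisms, so $G\hat g=hp^\sharp$. By ($\dagger$), $h=Gh_0$ for some $h_0$, and then $\hat g=h_0e$.
\end{proof}

\begin{theo}[Reflective sub-$2$-categories of $\Cat$]\label{catreflective}
If $G:\AAA\to\Cat$ is full reflective, the following statements are equivalent.
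\begin{enumerate}[i)]
\item $G$ is $2$-admissible;
\item $G$ is simple;
\item $\kappa_a$ is a Morita equivalence for all $y$ and all $a:w\to Fy$.
\end{enumerate}
\end{theo}
\begin{proof}
By definition, i) implies ii). Statements ii) and iii) are equivalent by Theorem~\ref{trichotomy} and Lemma~\ref{lambda}.

Assume ii). In cases a) and b), Lemma~\ref{dagger} applies, since ($\dagger$) is trivial for a full $G$. In case c), $\kappa\eta_K$ is the functor $\id\times\eta_y:Gw\times y\to Gw\times Ty$. The replete image of $G$ is closed under products and powers, so this functor is a reflection. Hence $\kappa_a$ is invertible, and Corollary~\ref{preserve} applies.
\end{proof}

When $G$ is not full, the strictness of morphisms accounts for one further condition.

\begin{theo}[Arbitrary $2$-functors into $\Cat$]\label{catgeneral}
Assume that $\AAA$ has binary products. Then $G$ is $2$-admissible if and only if $G$ is simple, $T$ is pseudo-idempotent, and every $e_a$ is a regular epimorphism in $\AAA$.
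\end{theo}
\begin{proof}
Let $G$ be $2$-admissible. Then $T$ is pseudo-idempotent by Theorem~\ref{rigidity}, and $e_a$ is the coidentifier of $\hat\lambda$ by Proposition~\ref{premonadic}. Since $\lambda=p'\Lambda$ and $r\Lambda=\id$, the $2$-cell $g^\sharp\lambda$ is an identity exactly when $g^\sharp p'=gr$. So $e_a$ is the coequalizer of the domain and codomain of $\hat\lambda$.

For the converse, we first note the following. If $Gg_0=hp^\sharp=h\,Ge$, then $g_0$ coequalizes every pair that $e$ does, because $G$ is faithful. Hence $g_0=h_0e$ for some $h_0$. In cases a) and b) the functor $Ge$ is epic, so $Gh_0=h$. Thus ($\dagger$) holds, and Lemma~\ref{dagger} applies.

In case c), the hom-categories of $\AAA$ are indiscrete, so (A3) holds. As $e$ is epic, by Proposition~\ref{premonadic} we only have to factor $\hat g$ through $e$ when $g^\sharp p'=gr$. Here $K\cong Gw\times y$ and $K'\cong TK\times y$, and the equation reads $g^\sharp(k)=g(p^\sharp k,j)$. If $y$ has an object $j$, then $G\hat g=hp^\sharp$ for $h=g(-,j)$, and $\hat g$ factors through $e$ by the preceding paragraph. If $y$ is empty, then $FK=Fy$ is initial, so $ae=\id$ and the epimorphism $e$ is invertible.
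\end{proof}

\begin{rem}
The last condition cannot be omitted. Let $Ty$ be the indiscrete category on the objects of $y$ together with one new object. Its strict algebras are the pointed indiscrete categories. This $2$-monad is pseudo-idempotent, and it is simple because (A1) is trivial. But if $w$ has two objects and $a:w\to F\emptyset$, then $e_a:F\emptyset\to w$ is a non-invertible split monomorphism, so it is not epic.
\end{rem}

\section{Examples}\label{secex}

We call a $2$-monad $2$-admissible when the forgetful $2$-functor from its strict algebras is.

\subsection{Cocompletions}
By Corollary~\ref{posetal}, the down-set and ideal monads on posets and the filter monad on $T_0$ spaces are not $2$-admissible, since they are not idempotent.

For a set $\Phi$ of small weights, let $T_\Phi$ be the $2$-monad on $\Cat$ whose algebras are the categories with chosen $\Phi$-colimits \cite{KL00}. Up to equivalence, its unit at $y$ is the Yoneda embedding into the closure of the representables under $\Phi$-colimits. It is always simple \cite{CL16}.

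\begin{prop}
If $T_\Phi$ is $2$-admissible, then every weight in $\Phi$ is a retract of a representable, that is, an absolute weight.
\end{prop}
\begin{proof}
The category $T_\Phi\two$ is not a groupoid. By Theorem~\ref{rigidity}, case a) of Theorem~\ref{trichotomy} applies. A weight in $\Phi$, being a presheaf on some $y$, is an object of $T_\Phi y$.
\end{proof}

Absolute colimits do give an example. The Karoubi envelope $\Kar\,y$ has as objects the pairs $(j,d)$ with $d$ an idempotent on $j$. It is a strict $2$-monad, with $\eta j=(j,\id)$ and $\mu((j,d),d')=(j,d')$. The multiplication is a surjective equivalence, but it is not invertible. So the next result shows that ``pseudo-idempotent'' cannot be replaced by ``idempotent'' in Theorem~\ref{rigidity}.

\begin{theo}
The $2$-monad $\Kar$ is $2$-admissible.
\end{theo}
\begin{proof}
The functor $\eta_K$ is fully faithful, and so is $\kappa\eta_K$, which is a pullback of $\eta_y$. By (M), condition (A1) holds, so $\Kar$ is simple. Clearly a) holds, so by Lemma~\ref{dagger} it remains to verify ($\dagger$).

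We first show that $Tp$ is surjective on morphisms. Let $\alpha:(u,d)\to(u',d')$ be a morphism of $\Kar\,Gw$. Choose any $\varphi_0:(Ga)u'\to\eta_yj$, and put $\varphi'=\varphi_0\circ(Ga)d'$ and $\varphi=\varphi'\circ(Ga)\alpha$. Then $(d,\id)$ and $(d',\id)$ are idempotents on $\tr{u,j,\varphi}$ and $\tr{u',j,\varphi'}$. The pair $(\alpha,\id)$ is a morphism between them that lies over $\alpha$.

If $hp^\sharp$ is a strict morphism, then $h\,G\varepsilon_w\,Tp=hp^\sharp=(hp)^\sharp=G\varepsilon_v\,Th\,Tp$. Cancelling $Tp$ shows that $h$ is strict.
\end{proof}

\subsection{Groupoids}
The converse of \cite[Theorem~6.13]{CN} fails even for full reflective $2$-functors.

\begin{theo}\label{gpd}
The reflector of $\Cat$ onto groupoids preserves the comma objects $K_a$. The inclusion of groupoids is therefore $2$-admissible, but it is not admissible.
\end{theo}
\begin{proof}
The first statement is a standard computation with Grothendieck constructions. The groupoid $P_a$ is the Grothendieck construction of the functor $X:t\mapsto a\downarrow t$ on $Ty$, and $K_a$ is that of $X\eta_y$. Given a groupoid $v$, let $E$ be the groupoid whose objects are the pairs $(t,\ g:Xt\to v)$, and whose morphisms are the pairs $(\varphi:t\to t',\ \xi:g\Rightarrow g'\,X\varphi)$.

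Functors $P_a\to v$ are sections of $E\to Ty$, and functors $K_a\to v$ are liftings of $\eta_y$ to $E$. Since $E$ is a groupoid, the two correspond bijectively. So $K_a\to P_a$ is a reflection, and $\kappa_a$ is invertible.

Let $y$ be the category with two parallel arrows $j\rightrightarrows j'$. Let $w\subseteq Ty$ be the automorphism group of $j$, which is infinite cyclic. The pullback of $w$ along $\eta_y$ is $\one$. So the counit $F\one\to w$ is not invertible, and admissibility fails.
\end{proof}

\subsection{Morita equivalence is optimal}

\begin{theo}\label{morita}
There is a $2$-admissible full reflective sub-$2$-category of $\Cat$ for which some $\kappa_a$ is not an equivalence.
\end{theo}
\begin{proof}
Call a category \emph{group-free} if, for endomorphisms $d,f,g$ of an object, the equations
\begin{equation}\label{group}
dd=d,\qquad df=f=fd,\qquad fg=gf=d
\end{equation}
imply $f=d$. Equivalently, all automorphisms in its Karoubi envelope are identities. Call an idempotent $d$ on $j$ \emph{full} if $fdg=\id_j$ for some endomorphisms $f,g$. If a full idempotent on $j$ splits through $t$, then $j$ and $t$ are retracts of each other. Let $\AAA$ consist of the skeletal group-free categories in which all full idempotents split.

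\emph{The reflection.} Let $\sim$ be the least congruence on $y$ with group-free quotient. Isomorphisms in $\Kar(y/{\sim})$ are unique, so identifying isomorphic objects gives an equivalent skeletal category. Let $Ty$ be its least full subcategory that contains the image of $y$ and is closed under splitting full idempotents. Then $Ty\in\AAA$. The functor $\eta_y$ is full, and it identifies two parallel morphisms exactly when they are related by $\sim$. Moreover, for each $t\in Ty$ there is an old object such that it and $t$ are retracts of each other. In particular, restriction along $\eta_y$ is fully faithful.

A functor $y\to v$ with $v\in\AAA$ factors through $y/{\sim}$ and extends to the Karoubi envelopes. Since functors preserve full idempotents, it extends up to isomorphism to a functor $Ty\to v$. All isomorphisms of $v$ are identities. Hence $\Cat(Ty,v)\to\Cat(y,v)$ is an isomorphism, and $\AAA$ is full reflective.

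\emph{Simplicity.} By (M), condition (A1) follows if $K/{\sim}\to P_a$ is fully faithful. It is full because $\eta_y$ is. A morphism $(\alpha,f)$ of $K$ factors as $(\alpha,\id)(\id,f)$. So, for faithfulness, it suffices to show that $f\sim f'$ in $y$ implies $(\id,f)\sim(\id,f')$ in $K$, at every object $\tr{u,j,\varphi}$ with $j$ the domain of $f$. Write $f\approx f'$ if $f\sim f'$ and this conclusion holds. This is a congruence on $y$, and it is enough to show that its quotient is group-free.

Suppose that endomorphisms $d,f,g$ of $j$ satisfy \eqref{group} modulo $\approx$. Then $f\sim d$ and $gd\sim gf\sim d$. So, for any $\tr{u,j,\varphi}$, all three lift to vertical endomorphisms of $\tr{u,j,(\eta_yd)\varphi}$. These lifts satisfy \eqref{group} modulo $\sim$, whence $(\id,f)\sim(\id,d)$ at that object. Precomposing with $(\id,d)$, we get
\[
(\id,f)\sim(\id,fd)\sim(\id,dd)\sim(\id,d)
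\]
at $\tr{u,j,\varphi}$. Thus $f\approx d$. So the reflection is simple, and it is $2$-admissible by Theorem~\ref{catreflective}.

\emph{The comparison.} In the bicyclic monoid $\langle s,\rho\mid\rho s=1\rangle$, consider the submonoid
\[
y=\{s^m\rho^n : m\equiv n \bmod 2\}.
\]
It is group-free, because the bicyclic monoid has only trivial subgroups. The idempotent $s\rho$ is full, since $\rho^2(s\rho)s^2=1$. It does not split in $y$: the equation $gf=1$ forces $f=s^m$ and $g=\rho^m$, and then $fg=s\rho$ forces $m=1$. Hence it splits in $Ty$ through an object $t$ that is not isomorphic to the old one.

Take $a=t:\one\to Ty$. Suppose that the initial object of $P_a=t\downarrow Ty$ is isomorphic to some $\kappa k$. Some old object $\eta_K(j,\varphi)$ is a retract of $k$. Then $(\eta_yj,\varphi)$ is a retract of an initial object, so it is initial. This makes $\varphi:t\to\eta_yj$ invertible, a contradiction.
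\end{proof}

\subsection{Gaps in posets}\label{gaps}
Over other bases, even the Morita form of the preservation property can fail.

A \emph{gap} in a poset is a quadruple $(l_1,l_2,r_1,r_2)$ such that each $l_i$ is below each $r_k$, and every lower bound of $\{r_1,r_2\}$ is below every upper bound of $\{l_1,l_2\}$. A \emph{filler} is an element between the $l_i$ and the $r_k$. A filler equals both $l_1\vee l_2$ and $r_1\wedge r_2$, so it is unique.

Let $\BBB$ be the $2$-category of posets with a top element $\top$ and a set of \emph{marked} gaps. Its morphisms are the monotone maps that preserve $\top$ and marked gaps, ordered pointwise. Products, pullbacks and comma objects are formed as for posets, a quadruple being marked when both of its projections are. Let $\AAA$ be the full sub-$2$-category of objects in which all marked gaps have fillers.

\begin{theo}\label{gaptheo}
The inclusion $\AAA\to\BBB$ is full reflective and $2$-admissible. For some $a$, the comparison $\kappa_a$ is not surjective and $e_a$ has no left adjoint.
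\end{theo}
\begin{proof}
Every gap of $y$ has a filler in the Dedekind--MacNeille completion. Let $Ty$ be the subposet of the completion formed by $y$ and the fillers of its marked gaps, with the same marked gaps as $y$. Each $t\in Ty$ can be written $t=\bigvee L_t=\bigwedge R_t$. Here either $L_t=R_t=\{t\}\subseteq y$, or $L_t$ and $R_t$ are the two halves of a marked gap. We have $t\le t'$ if and only if every element of $L_t$ is below every element of $R_{t'}$.

For $f:y\to v$ with $v\in\AAA$, an extension to $Ty$ must send $t$ to $\bigvee fL_t=\bigwedge fR_t$. By the description of the order, this formula is well defined and monotone in $t$. It is also monotone in $f$. So $\AAA$ is full reflective. We now verify the conditions of Theorem~\ref{main} for $K=\{(u,j)\in w\times y: au\le j\}$.

(A1) If $\kappa k\le\kappa k'$, then $\kappa l\le\kappa r$ for all $l\in L_k$ and $r\in R_{k'}$. The restriction of $\kappa$ to $K$ is an order embedding, so $l\le r$. Hence $k\le k'$.

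(A2) Let $z\in\AAA$ be the poset $K$ with no marked gaps. Consider the inequality between the morphisms $z\to FK$ given by $(u,j)\mapsto(u,j)$ and $(u,j)\mapsto(u,\top)$. The morphism $e$ makes it an identity. If $g:FK\to v$ does too, put $h(u)=g(u,\top)$. This map is monotone, preserves $\top$, and satisfies $hp=g\eta_K$. If $m$ is a marked gap of $w$, then $am$ is a marked gap of $y$, so $(m,am)$ is a marked gap of $K$ over $m$. Hence $h$ preserves marked gaps, and $g=he$. Since $p$ is surjective, $he\le h'e$ implies $h\le h'$. So $e$ is a coidentifier.

(A3) Each $au$ is a meet of elements of $y$. Hence $bp\le\eta_yq$ implies $b\le a$.

Finally, let $y=\{l_1,l_2<r_1,r_2<\top\}$, with the evident gap marked, and let $t\in Ty$ be its filler. Let $w=\{u<\top\}$ have no marked gaps, and put $au=t$. Then
\[
K=\{(u,r_1),\ (u,r_2),\ (u,\top),\ (\top,\top)\}
\]
has no marked gaps, so $TK=K$. The element $(u,t)$ of $P_a$ is not in the image of $\kappa_a$. Since $w$ has a least element and $K$ has none, $e_a$ has no left adjoint.
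\end{proof}

\subsection{Independence of the three conditions}
None of the conditions of Theorem~\ref{main} follows from the other two, even for full reflective $2$-functors.

\emph{Only \textup{(A1)} fails} for the sub-$2$-category of $\Cat$ formed by the categories in which all morphisms are epic. The units are quotients by congruences. So (A2) and (A3) follow from Lemma~\ref{fibres}, since $F$ preserves coidentifiers. Let $y$ be generated by $h:i\to j$ and $f,f':j\to j'$, with $fh=f'h$. For $a=\eta_yj:\one\to Ty$, the category $K_a=TK_a$ consists of two parallel arrows, while $P_a=\two$. So $\kappa_a$ is not faithful.

\emph{Only \textup{(A2)} fails} if top elements are omitted from the definition of $\BBB$ in \ref{gaps}. The proofs of reflectivity, (A1) and (A3) are unchanged. Take $y=\{l_1,l_2<r_1,r_2\}$ with its gap marked, and let $a$ send an unmarked point to the filler. Then $FK_a$ is discrete with two elements. All $2$-cells into it are identities, so the non-invertible $e_a$ is not a coidentifier.

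\emph{Only \textup{(A3)} fails} for Cauchy completion on the following $2$-category. Its objects are the separated generalized metric spaces \cite{Law} with a point $\top$ such that $d(x,\top)=0$ for all $x$. Its morphisms are the nonexpansive maps preserving $\top$, with $f\le g$ when $d(fx,gx)=0$ for all $x$. Comma objects are subspaces of products, and $TK$ is the closure of $K$ in $w\times Ty$. This gives (A1). The section $u\mapsto(u,\top)$ is right adjoint to $e$, which gives (A2) by the dual of Lemma~\ref{rali}.

Now take $y=\mathbb{Q}\cup\{\top\}$ and $w=\{u,\top\}$, with $d(\top,x)=\infty$ for $x\ne\top$. Put $au=\sqrt2$ and $bu=\top$. Then $K_a=w\times\{\top\}$, so $bp\le\eta_yq$, although $b\not\le a$. This reflection is simple but not $2$-admissible. Together with Theorems~\ref{gpd} and~\ref{gaptheo}, it shows that none of the implications displayed in the Introduction can be reversed.

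\begin{thebibliography}{99}

\bibitem{BJ} F.~Borceux and G.~Janelidze. \emph{Galois theories}. Cambridge Studies in Advanced Mathematics 72, Cambridge University Press, 2001.

\bibitem{CHK} C.~Cassidy, M.~H\'ebert and G.~M. Kelly. Reflective subcategories, localizations and factorization systems. \emph{J. Austral. Math. Soc. Ser. A}, 38(3):287--329, 1985.

\bibitem{CL16} M.~M. Clementino and I.~L\'opez Franco. Lax orthogonal factorisation systems. \emph{Adv. Math.}, 302:458--528, 2016.

\bibitem{CL20} M.~M. Clementino and I.~L\'opez Franco. Lax orthogonal factorisations in ordered structures. \emph{Theory Appl. Categ.}, 35:1379--1423, 2020.

\bibitem{CN} M.~M. Clementino and F.~Lucatelli Nunes. Lax comma $2$-categories and admissible $2$-functors. \emph{Theory Appl. Categ.}, 40:180--226, 2024. arXiv:2002.03132.

\bibitem{CN26} M.~M. Clementino and F.~Lucatelli Nunes. Cartesian closedness of lax comma categories. arXiv:2611.01184, 2026.

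\bibitem{CNP} M.~M. Clementino, F.~Lucatelli Nunes and R.~Prezado. Lax comma categories: cartesian closedness, extensivity, topologicity, and descent. \emph{Theory Appl. Categ.}, 41:516--530, 2024.

\bibitem{DM} A.~Do\~na Mateo. Cauchy density. arXiv:2507.07869, 2025.

\bibitem{Jan} G.~Janelidze. Pure Galois theory in categories. \emph{J. Algebra}, 132(2):270--286, 1990.

\bibitem{Kel} G.~M. Kelly. Monomorphisms, epimorphisms, and pull-backs. \emph{J. Austral. Math. Soc.}, 9:124--142, 1969.

\bibitem{KL97} G.~M. Kelly and S.~Lack. On property-like structures. \emph{Theory Appl. Categ.}, 3:213--250, 1997.

\bibitem{KL00} G.~M. Kelly and S.~Lack. On the monadicity of categories with chosen colimits. \emph{Theory Appl. Categ.}, 7:148--170, 2000.

\bibitem{Kock} A.~Kock. Monads for which structures are adjoint to units. \emph{J. Pure Appl. Algebra}, 104(1):41--59, 1995.

\bibitem{Law} F.~W. Lawvere. Metric spaces, generalized logic, and closed categories. \emph{Rend. Sem. Mat. Fis. Milano}, 43:135--166, 1973.

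\end{thebibliography}

\end{document}
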